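\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\THH}{\operatorname{THH}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\HC}{\operatorname{HC}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ra}{\longrightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Algebraic $K$-Theory of Group Rings of Cyclic $p$-Groups}
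\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an odd prime $p$ and a cyclic $p$-group $G$, we determine the image of the Oliver--Taylor logarithm on every higher odd $K$-group of $\Z_p[G]$. We deduce the order of every even $p$-adic $K$-group of $\Z_p[G]$ and, if $p$ is regular, of $\Z[G]$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and let $G$ be a cyclic group of order $N=p^k>1$ with generator $x$. Hesselholt and Madsen \cite{hm} showed that the $p$-adic $K$-groups of $\Z_p[G]$ agree with its topological cyclic homology, and that
$$\THH(R[G])\simeq \THH(R)\wedge LBG_+,$$
where $LBG$ is the free loop space. Vera \cite{vera} extended the resulting splitting over conjugacy classes to twisted group algebras, and singled out the fixed points of the circle action as the obstacle to going further. This obstacle is present even without a twist, because the Frobenius links the summand of $g$ to that of $g^p$. Here we overcome it for cyclic $p$-groups and reach the $K$-groups themselves.

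We write $K_*$ for $K$-groups with $\Z_p$-coefficients and $\tilde K_*(R[G])$ for the cokernel of the split injection from $K_*(R)$. The symbol $\sim$ means equality up to a $p$-adic unit. Throughout,
$$r\geq 1,\qquad n=r+1,\qquad e=(N-1)/(p-1).$$
Let $J_n$ be the finite group of functions $f\colon\Z/N\to\Q_p/\Z_p$ with vanishing $(n+1)$-st difference such that $f(0)=0$ and $f(cm)=c^nf(m)$ for all $c\in\Z_p^\times$. Its order is $N$ for $n<p$ and is $\sim n^kp^{k(k+1)/2}$ for large $n$; see Remark~\ref{Jrem}.

\begin{thm}\label{local}
For all $r\geq1$ we have $\tilde K_{2r+1}(\Z_p[G])\cong\Z_p^{N-1}\oplus J_n$ and
$$|\tilde K_{2r}(\Z_p[G])|\ \sim\ p^{re}\,(r!)^{N/p-1}\,\frac{\gcd(r!,rN)\,|J_n|}{nN}.$$
\end{thm}

\begin{thm}\label{global}
If $p$ is regular, then for all $r\geq 1$,
$$|K_{2r}(\Z[G])|\ \sim\ p^{re+n(e-k)/2}\,(r!)^{(N/p-1)/2}\,\frac{\gcd(r!,rN)\,|J_n|}{(nr)^k\,p^{k(k+1)}}.$$
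\end{thm}

Both theorems follow from an exact description of the odd $K$-groups as lattices. The Beilinson fiber square gives an isomorphism $\log\colon K_{2n-1}(\Z_p[G])\otimes\Q\to\Q_p[G]$, which we recall in \S\ref{logsec}. Let $\Phi$ be the linear map with $\Phi(g)=g^p$, and define coordinates $y_g=y_g(v)$ by
\begin{equation}\label{coord}
(1-p^{-n}\Phi)\log v=\sum_{g\in G}\ord(g)^r\,y_g\cdot g .
\end{equation}
For $n=1$ the left side is the integral logarithm of Oliver and Taylor \cite{oliverbook}. To a family $(y_g)$ we attach the function
$$Y\colon(\Z/N)^\times\ra\Q_p,\qquad Y(a)=\sum_{i=0}^{k-1}y_{x^{ap^i}}.$$
Let $\Delta\subset\Z_p^\times$ be the group of roots of unity, and let $\Sigma\subset\Z_p^\times$ be a $\Delta$-stable set of representatives for $(\Z/N)^\times$.

\begin{thm}\label{image}
A family $(y_g)_{g\neq1}$ comes from an element of $K_{2n-1}(\Z_p[G])$ if and only if every $y_g$ lies in $\Z_p$ and
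\begin{itemize}
\item[(i)] the class of $a^rY(a)$ modulo $r!\,\Z_p$ is independent of $a\in\Z_p^\times$;
\item[(ii)] $\sum_{a\in\Sigma}a^nY(a)\in n!\,N\Z_p$.
\end{itemize}
\end{thm}

For $r=1$, Theorem~\ref{local} gives the order $p^e$ found by Oliver \cite{oliverk2}. Theorem~\ref{global} is the higher analogue of the class group calculation of Kervaire and Murthy \cite{km}. The closest earlier work in arbitrary degrees concerns $k=1$. Hesselholt and Nikolaus \cite{hn} identified the cofiber of the assembly map in that case. Land and Tamme \cite{lt}, and independently Krause and Nikolaus, placed $K(\Z[C_p])$ in a pullback square whose extra term was computed by Bay\i nd\i r and Moulinos \cite{bam}. Order formulas comparable to ours are known for $\Z[x]/(x^m)$ \cite{agh} and, in large degrees, for $\Z/p^m$ \cite{akn}. We do not determine the decomposition of the even groups into cyclic factors, and we do not treat $p=2$.

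The proof of Theorem~\ref{image} studies the cofiber $\Wh$ of the assembly map. Each nontrivial component of $LBG$ is a circle bundle over an equivariant projective space. This lets us encode a rational homotopy class of $\Wh$ by rational functions with poles at roots of unity, and decide its integrality by computing residues. Coleman power series show that (i) and (ii) are necessary. The residues show that (i) suffices for integrality in $\Wh$, and $K(1)$-localization removes the last obstruction.

We use the following conventions. The circle group is $\T$. The spectra $K$, $\THH$, $\TC$, $ku$ and $\mathbb S$ are $p$-completed. We put $T_R=\THH(R)$ and $T=T_{\Z_p}$. An element of $M\otimes\Q$ is \emph{integral} if it lies in the image of $M$. A unit $c\in\Z_p^\times$ acts on $G$ by $\sigma_c(g)=g^c$, and the part of \emph{weight} $i$ of a module is the summand on which $\sigma_c=c^i$ for $c\in\Delta$.

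\section{The Free Loop Space and the Whitehead Spectrum}\label{loopsec}

Write $LBG=\coprod_{g\in G}X_g$, and let $\rho\colon\T\to\T$ be the $p$-th power map. Traversing a loop $p$ times gives $\T$-maps $\rho^*X_g\to X_{g^p}$. Their iterates identify the fixed set $X_h^{C_{p^i}}$ with the union of the $X_g$ for which $g^{p^i}=h$.

For $g=x^a$ with $0<a<N$, put
$$\GG_g=\{(w,q)\in\T^2 : w^N=q^a\},$$
and regard $w$ and $q$ as characters. The kernel of $q$ is identified with $G$ by $w(x)=\exp(2\pi\sqrt{-1}/N)$. We have $\GG_g\cong\T\times G/\langle g\rangle$, and $q$ has degree $\ord(g)$ on the identity component. Thus $H_{2r}(B\GG_g;\Z_p)$ is free on a class $[g]$ with $\langle c_1(q)^r,[g]\rangle=\ord(g)^r$, and $H_{2r-1}(B\GG_g;\Z_p)$ has order $[G:\langle g\rangle]^r$. Let $U$ be a complete complex $\T$-universe and let $\PP$ be its projective space.

\begin{lem}\label{model}
For $g\neq1$ there is a $\T$-equivalence $X_g\simeq S(w\otimes U)/G$. In particular $(X_g)_{h\T}\simeq B\GG_g$, and there is a cofibration sequence
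\begin{equation}\label{gysin}
X_{g+}\ra\PP_+\ra\PP^{\cL},
\end{equation}
where $\PP^{\cL}$ is the Thom space of an equivariant line bundle. The line bundle $w$ on $X_g$ is pulled back from the hyperplane bundle. If $g'=x^{a'}$ and $p^ia'=a-Nb$, then $w$ restricts to $wq^b$ on $(\rho^i)^*X_{g'}\subset X_g$.
\end{lem}

\begin{proof}
The space $X_g$ is the quotient by $G$ of the space of paths $\gamma\colon\mathbb R\to EG$ with $\gamma(t+1)=g\gamma(t)$. The group $(\mathbb R\times G)/\langle(1,g^{-1})\rangle\cong\GG_g$ acts on this path space. The fixed set of a closed subgroup $H$ is empty if $H\cap G\neq1$. Otherwise $H$ is finite and its preimage in $\mathbb R\times G$ acts freely on $\mathbb R$, so the fixed set is contractible. The sphere $S(w\otimes U)$ has the same properties, so the two spaces are equivalent. The quotient of this sphere by $G$ is a circle bundle over $\PP$. For the last assertion, the map $(t,h)\mapsto(p^it,h)$ induces the homomorphism $(w,q)\mapsto(wq^{-b},q^{p^i})$ from $\GG_g$ to $\GG_{g'}$.
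\end{proof}

\begin{defn}
For a bounded below $p$-complete spectrum $E$ with $\T$-action and a $\T$-space $X$, let $E^h(X)$ and $E^t(X)$ be the colimits of $(E\wedge X'_+)^{h\T}$ and $(E\wedge X'_+)^{t\T}$ over the finite $\T$-CW complexes $X'$ mapping to $X$.
\end{defn}

These are equivariant homology theories, taken reduced on pointed spaces, with coefficients $E^h_*$ and $E^t_*$. They fit in a cofibration sequence
$$\Sigma(E\wedge X_+)_{h\T}\xrightarrow{\Nm}E^h(X)\xrightarrow{\can}E^t(X).$$
If $E$ is cyclotomic, its Frobenius gives $\varphi\colon E^h(X)\to E^t(\rho^*X)$. If the cyclotomic structure is trivial, then $\varphi=\can\circ\psi$, where $\psi\colon E^h(X)\to E^h(\rho^*X)$ is restriction along $\rho$. We use the same letters for the composites with $\rho^*X_g\to X_{g^p}$.

The constant loops give an equivalence $BG\simeq X_1$, and hence the assembly map $\TC(R)\wedge BG_+\to\TC(R[G])$. Let $\Wh(R)$ be its cofiber. Then
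\begin{equation}\label{wh}
\Wh(R)\simeq\operatorname{fib}\Big(\can-\varphi\colon\bigvee_{g\neq1}T_R^h(X_g)\ra\bigvee_{g\neq1}T_R^t(X_g)\Big).
\end{equation}
Indeed, the right side maps to the formula of Nikolaus and Scholze \cite{ns} for the left side. Filtering both by the order of $g$ gives the same graded pieces $\Sigma(T_R\wedge X_{g+})_{h\T}$.

Put $\Wh=\Wh(\Z_p)$ and $A=\TC(\Z_p)\wedge BG$. In positive degrees we have an exact sequence
\begin{equation}\label{les}
\cdots\ra A_m\ra\tilde K_m(\Z_p[G])\ra\Wh_m\xrightarrow{\ \delta\ }A_{m-1}\ra\cdots.
\end{equation}

A map $E\to\TC(\Z_p)$ is the same as a cyclotomic map $E\to T$, where $E$ has the trivial structure. For each $g\neq1$ it gives a map
$$\iota_g\colon\Sigma E\wedge B\GG_{g+}\ra\Wh$$
whose component in $T^h(X_{g^{p^i}})$ is $\psi^i\circ\Nm$; compare \cite{bhm}. For $E=\mathbb S$, the filtration shows that the sum of the $\iota_g$ is a rational equivalence. We use it to write elements of $\Wh_{2n-1}\otimes\Q$ as $y=\sum_{g\ne1}y_g[g]$, and we let $\Lambda$ be the lattice on which all $y_g\in\Z_p$. Lemma~\ref{loglem} will show that these are the coordinates \eqref{coord}. The component of $y$ at $g$ is the image of
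\begin{equation}\label{omega}
\omega_g=\sum_{i\geq0}\ \sum_{g'^{\,p^i}=g}y_{g'}\,\psi^i\Nm[g']\ \in\ \mathbb S^h_{2n-1}(X_g)\otimes\Q .
\end{equation}

Let $\partial\in\TC_{-1}(\Z_p)$ be the boundary of $1\in T^t_0$. It generates this group.

\begin{lem}\label{boundary}
Let $E\to\TC(\Z_p)$ be as above and let $y\in\Wh_m$. Suppose that for each $h$ of order $p$, the component of $y$ at $h$ lifts to $E^h_m(X_h)$. Then $\delta y=\pm\partial\cdot c$, where $c\in\tilde E_m(BG)$ is the sum of the nonequivariant classes underlying the lifts.
\end{lem}

\begin{proof}
Put $F=E\wedge BG_+$. Applying $\psi$ to the lifts and adding gives a class $\omega\in\pi_mF^{h\T}$. Up to sign, $\delta y$ is the image of $\can\omega$ under $F^{t\T}\to\Sigma\TC(F)\to\Sigma A$. Write $\omega=c+\omega'$ with $\omega'$ in the reduced $F$-cohomology of $B\T$. There $1-\psi$ is invertible, since $\psi$ has degree $p^i$ on the $2i$-cell and $F$ is $p$-complete. So $\can\omega'$ lies in the image of $\can-\varphi$ and contributes nothing. The constant class contributes $\partial\cdot c$.
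\end{proof}

\section{Descent and the Size of the Whitehead Spectrum}

Let $\cO$ be the ring of integers of $\mathbb C_p$, and let $R^\bullet$ be the $p$-completed \v Cech nerve of $\Z_p\to\cO$. We use the following known facts.
\begin{itemize}
\item[(1)] For each term $R$ of the nerve, $\pi_*T_R$ is even and torsion-free. The spectrum $T$ satisfies descent along $R^\bullet$, as do its homotopy orbits, homotopy fixed points and Tate constructions \cite[\S\S3, 7]{bms}.
\item[(2)] The cohomology of $\pi_{2i}T_{R^\bullet}$ is $\Z_p$ in degree $0$ if $i=0$, and is $\Z_p/i$ in degree $1$ if $i>0$ \cite[\S5.5]{bl}.
\item[(3)] The Frobenius $T\to T^{tC_p}$ is an isomorphism on homotopy groups in non-negative degrees \cite{bom}.
\item[(4)] We have $K(\cO)\simeq ku$, so the trace gives a map of cyclotomic rings $ku\to T_{\cO}$ \cite{h}.
\end{itemize}

Let $\beta\in\pi_2ku$ be the Bott element. Let $t$ and $s$ be the $ku$-Euler classes of $q$ and $w$, so that $q=1+\beta t$ and $w=1+\beta s$. The Euler class of $q^m$ is $[m](t)=t(1+q+\dots+q^{m-1})$.

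Let $E$ be $ku$ or $T_R$ with $R$ as in (1). A flag in $U$ filters $\PP_+$ and $\PP^{\cL}$ with complex representation spheres $S^\lambda$ as quotients. Their $E^h$-homology is therefore even and free over $E^h_*$. The classes $[m](t)$ are non-zero-divisors, since they have leading term $mt$. On the other hand, each element of $E^h_*(X_g)$ is killed by a product of them, because $X_g$ has finite isotropy groups. It follows that $E^h_*(X_g)$ is odd, and that \eqref{gysin} gives an exact sequence
\begin{equation}\label{ses}
0\ra E^h_{2n}(\PP)\ra E^h_{2n}(\PP^{\cL})\ra E^h_{2n-1}(X_g)\ra0 .
\end{equation}
The same argument applies to $E^t$, to the $C_{p^i}$-fixed sets in \eqref{gysin}, and to finite dimensional subspaces of $U$.

\begin{prop}\label{euler}
The group $\Wh_{2n-1}$ is a lattice in $\Lambda\otimes\Q$, and a rational class is integral if and only if its image in $\Wh_{2n-1}(\cO)\otimes\Q$ is integral. Moreover,
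$$|\Wh_{2r}|\cdot[\Lambda:\Wh_{2n-1}]\ \sim\ \prod_{g\neq1}r!\,[G:\langle g\rangle]^r,$$
where the index is the ratio of covolumes. The groups $T^h_{2n-1}(X_g)$ with $g\ne1$ are torsion-free.
\end{prop}

\begin{proof}
Let $C_n$ be the total complex of the cosimplicial two-term complex obtained by applying $\pi_{2n-1}$ to the map in \eqref{wh} with $R=R^\bullet$. We index it from cohomological degree $0$. By descent and oddness, $\Wh$ has a complete filtration with graded pieces $C_n[2n-1]$.

Filter $C_n$ by the order of $g$. By \eqref{ses}, the piece belonging to $g$ is quasi-isomorphic to the total complex of
$$\pi_{2r}(T_{R^\bullet}\wedge\PP_+)_{h\T}\ra\pi_{2r}(T_{R^\bullet}\wedge\PP^{\cL})_{h\T}.$$
These groups are torsion-free, and hence so is $\Wh_{2n-1}(R)$ for every term $R$. The homotopy orbit spectral sequence filters this piece further, with quotients $\pi_{2i}T_{R^\bullet}\otimes B_{r-i}$ for $0\leq i\leq r$. Here $B_l$ is the complex $H_{2l}(\PP_{h\T})\to\tilde H_{2l}(\PP^{\cL}_{h\T})$ of free groups of ranks $l+1$ and $l$. Its kernel is $H_{2l}(B\GG_g)$ and its cokernel is $H_{2l-1}(B\GG_g)$.

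By (2), the complex $C_n$ has cohomology only in degrees $0,1,2$. The quotient with $i>0$ contributes a factor $i$ to its multiplicative Euler characteristic. The quotient with $i=0$ contributes the lattice $\Z_p\cdot[g]$ and the factor $|H_{2r-1}(B\GG_g)|$. Therefore
$$[\Lambda:H^0(C_n)]\cdot|H^1(C_n)|\cdot|H^2(C_n)|^{-1}\sim\prod_{g\neq1}r!\,[G:\langle g\rangle]^r .$$

We claim that $H^2(C_n)=0$. For a $\T$-space $X$, let $X(i)$ be $X^{C_{p^i}}$ with its action of $\T/C_{p^i}\cong\T$, and consider the map
\begin{equation}\label{chain}
\can-\varphi\colon\bigoplus_{i=0}^k(T_R)^h_*(X(i))\ra\bigoplus_{i=0}^{k-1}(T_R)^t_*(X(i)).
\end{equation}
The complex $C_n$ is the sum of the resulting total complexes for $X=X_h$, with $h$ of order $p$. By \eqref{ses} it is enough to prove that the total complex for $X=S^\lambda$ and $*=2n$ has no cohomology above degree $1$.

For $X=S^\lambda$, each summand in \eqref{chain} has a complete filtration by groups $\pi_{2i}T_{R^\bullet}$. So its cohomology lies in degrees $0$ and $1$, and its $H^1$ is the corresponding group for $R=\Z_p$ and $*=2n-1$. We must show that \eqref{chain} is onto in that case. Let $d_i$ be the complex dimension of $\lambda^{C_{p^i}}$. On the $i$-th summand, $\can$ is bijective if $d_i\geq n$, by connectivity. If $d_i<n$ and $i>0$, then $\varphi$ maps it bijectively to the $(i-1)$-st summand of the target, by (3). Let $i_0$ be the least index with $d_{i_0}<n$, or $k$ if there is none. To find a preimage, set the component $i_0$ equal to zero. Then solve for the lower components using $\can$, and for the higher ones using $\varphi$. This proves the claim.

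It follows that $\Wh_{2r}=H^1(C_n)$ and that $\Wh_{2n-1}=H^0(C_n)$ is the equalizer of the two maps $\Wh_{2n-1}(R^0)\to\Wh_{2n-1}(R^1)$. The target is torsion-free, which gives the integrality criterion.

Finally, let $X'=S(w\otimes V)/G$ with $V\subset U$ finite dimensional. By \eqref{ses}, the groups $(T_{R^\bullet})^h_{*}(X')$ have cohomology only in degrees $0$ and $1$. So $T^h_{2n-1}(X')$ injects into $(T_{\cO})^h_{2n-1}(X')$. In the colimit the latter group is torsion-free by Lemma~\ref{criterion} below.
\end{proof}

\section{Residues}

Put $\mathbb A=(T_{\cO})^h_0=W(\cO^\flat)$. By \cite[\S6]{bms} we have $(T_{\cO})^t_*=\mathbb A[t^{\pm1}]$, the map $\can$ is bijective in degrees $\leq0$, and $\varphi$ is bijective in degrees $\geq0$. We have $\varphi(q)=q^p$ and $\varphi(\beta)=\beta$. Put $z=\varphi^{-1}(q)$ and $u=\varphi^{-1}(t^{-1})$. Then
\begin{equation}\label{zu}
z^p=q,\qquad\beta=(z-1)u,\qquad(T_{\cO})^h_{2i}=\mathbb A\cdot u^i\quad(i\geq0).
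\end{equation}
The element $q$ is a Teichm\"uller representative and $\beta\neq0$ \cite{h}. So $z-1$ is a non-zero non-unit in the valuation ring $\mathbb A/p$.

Let $E$ be $ku$ or $T_{\cO}$, and let $Q_*$ be obtained from $E^h_*$ by inverting all $[m](t)$ with $m\geq1$. Let $E\mathcal F$ be the universal space for the finite subgroups of $\T$. Then $E^h_*(E\mathcal F)$ is odd, and $E^h_{2i-1}(E\mathcal F)=Q_{2i}/E^h_{2i}$. This group is torsion-free, because the $[m](t)$ are non-zero in the domain $E^h_*/p$. The map $X_g\to E\mathcal F$ induces the \emph{residue}
$$\res\colon E^h_{2i-1}(X_g)\ra Q_{2i}/E^h_{2i}.$$

\begin{lem}\label{criterion}
For $g\neq1$ the group $E^h_{2i-1}(X_g)$ is torsion-free. A rational class $\omega$ is integral if and only if $\res(s^m\cap\omega)$ is integral for all $m\geq0$. The same holds for $E^t$.
\end{lem}

\begin{proof}
Smash \eqref{gysin} with $E\mathcal F_+$. The first term is unchanged. By the projective bundle theorem and the Thom isomorphism, the homology of each of the other two is a sum of even shifts of $E^h_*(E\mathcal F)$. It is thus odd and torsion-free. So $E^h_*(X_g)$ is a subgroup of $E^h_*(\PP\times E\mathcal F)$ with torsion-free quotient. On the projective space of a finite dimensional $V\subset U$, the coordinates of the projective bundle theorem are the maps $\res(s^m\cap-)$ for $m<\dim V$.
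\end{proof}

We make the criterion explicit. Let $\mathcal P_q$ be the group of polar parts
$$\Z_p[q^{\pm1}][(q^{p^l}-1)^{-1}:l\geq0]\,\big/\,\Z_p[q^{\pm1}],$$
and define $\mathcal P_z$ in the same way. An element $P\in\mathcal P_q\otimes\Q$ is integral exactly when, for every $l\in\Z$, the sum $\langle P,q^l\rangle$ of the residues of $Pq^l\,dq/q$ at the roots of unity lies in $\Z_p$. This is residue duality for a monic polynomial. We also have
\begin{equation}\label{pull}
\langle P(q^p),q^l\rangle=\begin{cases}\langle P,q^{l/p}\rangle&\text{if }p\mid l,\\0&\text{otherwise.}\end{cases}
\end{equation}

For $i\geq0$, a rational residue $\beta^iP(q)$ in $ku$-theory is integral if and only if $P\in\mathcal P_q$. By \eqref{zu}, its image in $T_{\cO}$-theory is integral if and only if $(z-1)^iP(z^p)\in\mathcal P_z$. For $i\leq0$ the two notions of integrality agree. To see the last two statements, divide by $u^i$ or $t^{-i}$ and compare the groups inside $\mathbb A[(z^{p^l}-1)^{-1}:l\ge0]/\mathbb A$. Modulo $p$, each of them is a fraction field modulo its valuation ring. So the comparison maps are injective modulo $p$.

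Now let $y\in\Lambda\otimes\Q$ and let $\omega_g$ be the class \eqref{omega}. Write $g=x^a$ with $a=p^\nu a_0$ and $p\nmid a_0$, and put $M=\ord(g)=N/p^\nu$.

\begin{lem}\label{formula}
In $ku$-theory we have $\res(w^m\cap\omega_g)=\beta^nP_m$ with $P_m\in\mathcal P_q\otimes\Q$. Put $\Theta(m,l)=\langle P_m,q^l\rangle$ and $d=ma_0+Ml$. Up to one overall sign, $\Theta(m,l)$ is $d^r/r!$ times the sum of $y_g$ and some $y_{g'}$ with $\ord(g')>M$. If $p\nmid m$, then
$$\Theta(m,l)=\frac{d^r}{r!}\sum_{i=0}^{\nu}y_{x^{p^id/m}} .$$
\end{lem}

\begin{proof}
Consider the term of \eqref{omega} with $g'=x^{a'}$ and $p^ia'=a-Nb$. The composite $\res\circ\Nm$ is the push-forward to $ku_{2r}(B\T)=ku^t_{2n}/ku^h_{2n}$. Rationally $c_1(q)=\beta^{-1}\log q$, and the class dual to $c_1(q)^r$ corresponds to $c_1(q)^{-n}$. On $B\GG_{g'}$ we have $w=q^{a'/N}$ rationally. Hence $\res(w^m\cap\Nm[g'])=\beta^nP$, where $P$ is the polar part at $q=1$ of
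$$\ord(g')^r\,q^{ma'/N}(\log q)^{-n}.$$
Thus $\langle P,q^l\rangle=\ord(g')^r(ma'/N+l)^r/r!$.

By Lemma~\ref{model}, we have $\res(w^m\cap\psi^i\Nm[g'])=\beta^nq^{bm}P(q^{p^i})$. By \eqref{pull}, the pairing of $q^{bm}P(q^{p^i})$ with $q^l$ vanishes unless $p^i\mid l+bm$. In that case it equals
$$\frac{(p^iM)^r}{r!}\Big(\frac{ma'}{N}+\frac{l+bm}{p^i}\Big)^r=\frac{d^r}{r!}.$$
For $0\le i\leq\nu$, the roots $g'$ correspond to the classes of $b$ modulo $p^i$. If $p\nmid m$, exactly one class satisfies $p^i\mid l+bm$, and it gives $a'\equiv p^{\nu-i}d/m$ modulo $N$.
\end{proof}

The denominators $r!$ are absorbed by the following estimate.

\begin{lem}\label{estimate}
Let $\lambda\colon\Z^2\to\Z$ be linear, and let $I$ be the ideal $(w-1,z-1)$ of $\Z_p[w^{\pm1},z^{\pm1}]$. The linear functional that sends $w^mz^l$ to $\lambda(m,l)^r/r!$ if $p\mid l$, and to $0$ otherwise, maps $I^n$ into $\Z_p$.
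\end{lem}

\begin{proof}
The functional is the coefficient of $\epsilon^r$ in $p^{-1}\sum_{\zeta^p=1}\chi_\zeta$, where $\chi_\zeta$ is the ring homomorphism $w^mz^l\mapsto\zeta^l\exp(\lambda(m,l)\epsilon)$. The map $\chi_1$ sends $I^n$ to multiples of $\epsilon^n$, so it does not contribute. For $\zeta\neq1$ put $\pi=\zeta-1$. Since $\pi^i/i!\in\pi\Z_p[\zeta]$ for $i\geq1$, we have $\chi_\zeta(I^n)\subset\pi^n\Z_p[\zeta][[\epsilon/\pi]]$. The coefficient of $\epsilon^r$ therefore lies in $\pi\Z_p[\zeta]$, and its trace lies in $p\Z_p$.
\end{proof}

Let $j$ be the connective image of $J$ spectrum, the fiber of the usual map $ku\to\Sigma^2ku$. The unit of $\TC(\Z_p)$ factors through $j$; see \eqref{split}.

\begin{prop}\label{key}
\begin{itemize}
\item[(a)] We have $\Wh_{2n-1}\subset\Lambda$.
\item[(b)] Every $y\in\Lambda$ that satisfies condition \textup{(i)} lies in $\Wh_{2n-1}$.
\item[(c)] If $y\in\Lambda$ and $Y\equiv0$ modulo $r!$, then $\delta y\in\partial\cdot\tilde j_{2n-1}(BG)$.
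\end{itemize}
\end{prop}

\begin{proof}
Note first that if $p\mid m$, then $m^r/r!$ and $d^r/r!$ lie in $\Z_p$.

(a) Let $y\in\Wh_{2n-1}$, and assume inductively that $y_{g'}\in\Z_p$ whenever $\ord(g')>\ord(g)$. Put $c=\sum_{i=0}^\nu y_{x^{p^ia_0}}$, which is congruent to $y_g$ modulo $\Z_p$. Lemma~\ref{formula} gives $\Theta(m,0)\equiv c(ma_0)^r/r!$ modulo $\Z_p$ for all $m$. The residue of $s^r\cap\omega_g$ is integral in $T_{\cO}$-theory, that is,
$$(z-1)\sum_m(-1)^{r-m}\tbinom rmP_m(z^p)\in\mathcal P_z .$$
Pairing with $z^0$ shows that the $r$-th difference of $\Theta(m,0)$ is integral. This difference is congruent to $ca_0^r$, so $y_g\in\Z_p$.

(b) Let $\kappa\in\Z_p$ represent the class in (i). Let $C$ be the sum of the $y_{g^{p^i}}$ with $i\geq1$ and $g^{p^i}\neq1$. If $p\nmid m$, then $d/m\equiv a_0$ modulo $M$, so the sum in Lemma~\ref{formula} equals $Y(d/m)-C$. Hence
\begin{equation}\label{theta}
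\Theta(m,l)\equiv\frac{\kappa\,m^r-C\,d^r}{r!}\pmod{\Z_p}.
\end{equation}
This also holds if $p\mid m$, since then both sides are integral. As $p\mid M$, both $m$ and $d$ are integral linear forms in the exponents of $w$ and $z$. By \eqref{pull} and Lemma~\ref{estimate}, the functional $w^mz^l\mapsto\langle P_m(z^p),z^l\rangle$ is therefore integral on
$$z^l(z-1)^{n-m}(w-1)^m\qquad(0\leq m<n,\ l\in\Z).$$
This says that $\res(s^m\cap\omega_g)$ is integral in $T_{\cO}$-theory for $m<n$.

For $m\geq n$ the residue lies in degree $\le 0$, so it equals the corresponding residue of $\can\omega_g=\sum_{g'^p=g}\varphi\,\omega_{g'}$. By downward induction on the order of $g$ and Lemma~\ref{criterion}, all $\omega_g$ are integral in $T_{\cO}$-theory. The equations between them hold integrally, because $(T_{\cO})^t_*(X_g)$ is torsion-free. So $y$ is integral in $\Wh_{2n-1}(\cO)\otimes\Q$, and Proposition~\ref{euler} applies.

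(c) For $h$ of order $p$ we have $C=0$, and we may take $\kappa=0$. So $\Theta$ is integral by \eqref{theta}, and the residues of $s^m\cap\omega_h$ with $m<n$ are integral already in $ku$-theory. Those with $m\geq n$ are integral by (b). Thus $\omega_h\in ku^h_{2n-1}(X_h)$. Its image in the torsion-free group $ku^h_{2n-3}(X_h)$ vanishes, since $\omega_h$ is rationally spherical. As $ku^h_*(X_h)$ is odd, $\omega_h$ lifts uniquely to $j^h_{2n-1}(X_h)$. The lift maps to the component of $y$ in $T^h_{2n-1}(X_h)$, because it does so rationally and this group is torsion-free. Now apply Lemma~\ref{boundary}.
\end{proof}

\section{The Logarithm and Coleman Power Series}\label{logsec}

Let $B$ be a $\Z_p$-order in a finite \'etale $\Q_p$-algebra $B_\Q$. By \cite[Thm.~A]{ammn}, after completing and inverting $p$, the trace identifies the fiber of $K(B)\to K(B/p)$ with the fiber $\Sigma\HC(B)$ of $\HC^-(B)\to\operatorname{HP}(B)$. The higher $K$-groups of $B/p$ are finite. We obtain a natural isomorphism
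$$\log\colon K_{2n-1}(B)\otimes\Q\cong\HC_{2r}(B_\Q/\Q_p)\cong B_\Q,$$
where the second map is the cap product with $c_1(q)^r$. Comparison with the maximal order shows that the left side equals $K_{2n-1}(B_\Q)\otimes\Q$. Base change to a splitting algebra then shows that $\log$ carries transfers to traces.

\begin{lem}\label{loglem}
The image of $v\in K_{2n-1}(\Z_p[G])\otimes\Q$ in $\Wh_{2n-1}\otimes\Q$ is $\sum_{g\neq1}y_g(v)[g]$.
\end{lem}

\begin{proof}
Let $\sum y_g[g]$ be the image. The component at $g\neq1$ of the trace of $v$ in $\HC^-$ is then the image of $\omega_g$. For $E=H\Z_p$ the norm map for $X_g$ is a rational isomorphism. Since $\psi(t)=pt$ in this theory, taking residues gives
$$\omega_g=\ord(g)^{-r}\sum_{i\ge0}\ \sum_{g'^{\,p^i}=g}p^{-in}\ord(g')^r\,y_{g'}\,\Nm[g].$$
The norm $\HC_{2r}\to\HC^-_{2n-1}$ is injective on the summand of $g$. Indeed, its kernel comes from periodic homology, and so is divisible by every power of $\ord(g)$. Hence the double sum, without $\Nm[g]$, is the coefficient of $g$ in $\log v$. This is equivalent to \eqref{coord}.
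\end{proof}

Let $G_m$ be cyclic of order $p^m$ with generator $x_m=x_{m+1}^p$, and let $G=G_k$. We write $[1]$ for the basis vector belonging to the coordinate $y_1$. The following formulas are read off from \eqref{coord}.

The projection $\pi\colon G_{m+1}\to G_m$, written $g\mapsto\bar g$, acts by
\begin{equation}\label{proj}
\pi[g]=p^r[\bar g]\quad(g\neq1),\qquad\pi[1]=[1].
\end{equation}
The transfer from $G_{m+1}$ to its subgroup $G_m$ restricts $\log v$ to $G_m$ and multiplies it by $p$. It therefore sends $y'$ to $y$, where
\begin{equation}\label{trf}
y_g=\begin{cases}py'_g+\sum_{h\notin G_m,\ h^p=g}y'_h&\text{if $g$ generates $G_m$,}\\ py'_g&\text{otherwise.}\end{cases}
\end{equation}
Put $F_m=\Q_p(\zeta_{p^m})$. The kernel of $\Q_p[G]\to F_k$ is spanned by the sums over the cosets of $G_1$. In our coordinates these are multiples of
$$D_g=\sum_{h^p=g}[h]-[g]\quad(1\neq g\in G^p),\qquad D_1=\sum_{\ord(h)=p}[h]+(p^r-1)[1].$$
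These vectors also span the kernel of $y\mapsto\hat Y=Y+y_1/(1-p^r)$. So $\hat Y$ identifies $K_{2n-1}(F_k)\otimes\Q$ with the space of functions $(\Z/N)^\times\to\Q_p$.

Let $\cE$ be the group of such functions that satisfy (i) and (ii). Let $\cE'\subset\cE$ consist of those with values in $r!\,\Z_p$. The sum in (ii) only involves the weight $n$ part of $Y$, and (i) implies that this part has values in $r!\,\Z_p$. In particular $\cE$ does not depend on $\Sigma$. Finally, let $\cE_0\subset\Q_p$ be the image of $K_{2n-1}(\Z_p)$ under $y_1$.

The next statement is a form of the explicit reciprocity law for cyclotomic fields; compare \cite{pr}. We prove it by carrying out Soul\'e's construction \cite{soule} in the group ring.

\begin{prop}\label{etale}
The image of $K_{2n-1}(F_k)$ under $\hat Y$ is $\cE$, and $|\cE/\cE'|\sim rN$. The constants in $\cE_0$ belong to $\cE$, and $p^r\in\cE_0$.
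\end{prop}

\begin{proof}
Let $f\in\Z_p[[X-1]]^\times$ satisfy $\prod_{\zeta^p=1}f(\zeta X)=f(X^p)$. Define a measure $\mu$ on $\Z_p$ by $\int X^a\,d\mu(a)=Xf'/f$. By Coleman's theorems \cite[Ch.~2--3]{cs}, as $f$ varies, $(f(\zeta_{p^m}))_m$ runs through all norm-compatible sequences of local units. At the same time $\mu|_{\Z_p^\times}$ runs through all $\Z_p$-valued measures of total mass zero.

Let $\beta_l\in K_2(\Z_p[G_l];\Z/p^l)$ be the Bott element of $x_l$. By the projection formula, the transfers of the products $\{f(x_l)\}\beta_l^r$ converge as $l\to\infty$. Their limits are classes $v_m\in K_{2n-1}(\Z_p[G_m])$ that are compatible under transfer.

By Proposition~\ref{key}(a), we have $y_g(v_m)\in\Z_p$ for $g\neq1$. Projecting to the trivial group gives $y_1(v_m)\in\cE_0+\Z_p$. So the coordinates are bounded independently of $m$. It now follows from \eqref{trf} that $y(v_m)$ is supported on generators for $m\geq1$, and that the numbers $y_{x_m^a}(v_m)$ form a measure on $\Z_p^\times$.

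We identify this measure by the Dennis trace. On the summand of a generator $g$, the trace of $v_m$ is $y_g$ times the circle transfer of $[g]$ in $H_{2n-1}(BG_m)=\Z/p^m$. For $g=x_m$ this transfer is the class of the standard lens space. For $g=x_m^a$ it is $a^n$ times that class, as one sees by applying $\sigma_a$. On the other hand, the trace of $\{f(x_m)\}\beta_m^r$ is $d\log f(x_m)\cdot\beta_m^r$, and in group homology $\beta_m^r$ is $r!$ times the divided power generator. Hence, with a fixed sign,
$$a^n\,y_{x_m^a}(v_m)\equiv\pm r!\,\mu(a+p^m\Z_p)\pmod{p^m}.$$
Letting $m\to\infty$, we find for $v_k$ that
$$\hat Y(a)=\pm r!\int_{a+N\Z_p}b^{-n}\,d\mu(b).$$
On a coset of $1+N\Z_p$, the differences of the values $b^n$ generate the ideal $nN\Z_p$. So these functions fill out exactly $\cE'$.

We have $K_{2n-1}(F_k)=H^1(F_k,\Z_p(n))$ by \cite{hm2}. Local Iwasawa theory identifies this group with the coinvariants of $(\varprojlim\hat F_m^\times)(r)$ under $1+N\Z_p$, since the second Iwasawa cohomology group $\Z_p(r)$ has no invariants. The images of the classes $v_k$ form the subgroup coming from units. The valuation identifies the quotient with $\Z_p/rN$, on which $\sigma_c$ acts by $c^r$. The torsion of $K_{2n-1}(F_k)$ has weight $n$, so it maps to zero in this quotient.

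The image of $K_{2n-1}(F_k)$ thus contains $\cE'$ with index $\sim rN$, and $\sigma_c-c^r$ maps it into $\cE'$. The latter property gives (i). It also gives (ii), because the weight $n$ part of the image lies in $\cE'$. Conversely, the class in (i) embeds $\cE/\cE'$ into the subgroup of $\Q_p/r!\Z_p$ killed by $(1+N)^r-1\sim rN$. So the image is all of $\cE$.

The constants in $\cE_0$ come from $K_{2n-1}(\Z_p)$, so they lie in $\cE$. For $k=1$, choose $f$ with $y(v_1)=p\,n!\,[x]$. Then \eqref{trf} gives $p\,n!\in\cE_0$, and $v_p(p\,n!)\leq r$ because $p$ is odd.
\end{proof}

\section{The Assembly Map}

By the work of B\"okstedt, Madsen and Rognes, in the form given in \cite[\S2]{blm},
\begin{equation}\label{split}
\TC(\Z_p)\simeq j\vee\Sigma j\vee Z.
\end{equation}
Here $Z$ is a wedge of odd suspensions of the Adams summand $\ell$, one of which is $\Sigma^{-1}\ell$. The group $\pi_{2m-1}Z$ is $\Z_p$ for $m=0$ and $m\geq2$, and is zero otherwise. Moreover, $\pi_*(\TC(\Z_p);\F_p)$ contains a class $\lambda_1$ of degree $2p-1$ such that $v_1^i\partial\lambda_1\neq0$ for all $i\ge0$ \cite{bom}.

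The groups $\widetilde{ku}_*(BG)$ and $\tilde\ell_*(BG)$ are odd and inject into their periodic versions, and $|\widetilde{ku}_{2i-1}(BG)|=N^i$. Abbreviating $\tilde j_m=\tilde j_m(BG)$, we get
\begin{equation}\label{orders}
\tilde j_{2i-1}\subset\widetilde{KU}_{2i-1}(BG),\qquad|\tilde j_{2i-1}|=N|\tilde j_{2i-2}|\quad(i\geq1),\qquad|\tilde Z_{2r}(BG)|=N^r,
\end{equation}
and
$$A_{2r-1}=\tilde j_{2r-1}\oplus\tilde j_{2r-2},\qquad A_{2r}=\tilde j_{2r}\oplus\tilde j_{2r-1}\oplus\tilde Z_{2r}(BG).$$

\begin{rem}\label{Jrem}\rm
Let $I$ be the augmentation ideal of the representation ring of $G$. Then $\widetilde{ku}_{2n-1}(BG)=\operatorname{Hom}(I/I^{n+1},\Q_p/\Z_p)$, and the Adams operation of $c$ sends $f(m)$ to $c^nf(m/c)$. Hence $\tilde j_{2n-1}\cong J_n$. These groups were studied by Knapp \cite{knapp}.

For $n<p$ the Atiyah--Hirzebruch spectral sequence gives $|J_n|=N$. A homogeneous function is determined by its values at $p^i$ for $0\le i<k$, which are arbitrary elements killed by $np^{k-i}$. The $N$-th power of the difference operator is divisible by $p$. So the difference condition is automatic once $n\geq Nv_p(nN)$, and then $|J_n|\sim n^kp^{k(k+1)/2}$.
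\end{rem}

The spectrum $\Wh$ is built from homotopy orbits of the $H\Z$-module $T$, so it is $K(1)$-acyclic. Also $K(\Z_p[G])\to K(\Q_p[G])$ is a $K(1)$-equivalence \cite[Thm.~1.1]{bcm}. Since $A$ is a torsion spectrum, we obtain
\begin{equation}\label{k1}
\Sigma L_1A\simeq L_{K(1)}\tilde K(\Q_p[G])\wedge\mathbb S/p^\infty .
\end{equation}

\begin{lem}\label{odd}
The image of $\delta\colon\Wh_{2r}\to A_{2r-1}$ projects isomorphically onto $\tilde j_{2r-2}$. The torsion subgroup of $\tilde K_{2r-1}(\Z_p[G])$ is $\tilde j_{2r-1}$, and it injects into $\tilde K_{2r-1}(\Q_p[G])$.
\end{lem}

\begin{proof}
The group $\pi_{2r}L_{K(1)}K(\Q_p[G])$ is finite. So \eqref{orders} and \eqref{k1} show that $\tilde j_{2r-1}$ injects into $\tilde K_{2r-1}(\Q_p[G])$. In particular it meets the image of $\delta$ trivially. The odd homotopy groups of $\Wh$ are torsion-free. It remains to show that the image of $\delta$ maps onto $\tilde j_{2r-2}$.

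We claim that the composite $Z\to\Sigma\TC(\Z_p)\to\Sigma^2j$ of multiplication by $\partial$ and the projection is onto on odd homotopy groups. The target is non-zero only in degrees $2i(p-1)+1$ with $i\geq1$, where it is cyclic. In such a degree the mod $p$ homotopy of $\TC(\Z_p)$ is spanned by the generator $\xi$ coming from $Z$ and by $v_1^i\alpha$, where $\alpha$ generates $\TC_1(\Z_p)$. The product $\partial\alpha\in\TC_0(\Z_p)=\Z_p$ has square zero, so it vanishes. Since $\partial v_1^{i-1}\lambda_1\neq0$, the class $\partial\xi$ is non-zero modulo $p$. It lies in the summand $\Sigma j$, which carries all the positive even homotopy. This proves the claim.

The Atiyah--Hirzebruch spectral sequence for $\tilde Z_*(BG)$ collapses. The even groups $\tilde j_*$ involve only the terms $H_{\rm odd}(BG)\otimes\pi_{\rm odd}j$. By the claim, $\partial\cdot\tilde Z_{2r}(BG)$ therefore maps onto $\tilde j_{2r-2}$.

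The Gysin sequence of $BG\to B\GG_x=\mathbb{CP}^\infty$ shows that every class $c\in\tilde Z_{2r}(BG)$ is the circle transfer of some $c'\in Z_{2r-1}(B\GG_x)$. Lemma~\ref{boundary} with $E=Z$ gives $\delta(\iota_xc')=\pm\partial c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{image}]
We show by induction on $k$ that the image of $K_{2n-1}(\Z_p[G])$ is
$$\Lambda_k=\cE_0\cdot[1]\ \oplus\ \{y\in\Lambda:Y\in\cE\},$$
starting from $\Lambda_0=\cE_0\cdot[1]$.

Let $y$ come from $K_{2n-1}(\Z_p[G])$. Then $y_g\in\Z_p$ for $g\neq1$ by Proposition~\ref{key}(a). Projecting to the trivial group and using $p^r\in\cE_0$ gives $y_1\in\cE_0$. By Proposition~\ref{etale} we have $\hat Y\in\cE$, and hence $Y\in\cE$.

Conversely, let $y\in\Lambda$ with $Y\in\cE$, and let $v$ be the rational class with these coordinates and with $y_1=0$. By Proposition~\ref{key}(b) we have $y\in\Wh_{2n-1}$. We must prove that $\delta y=0$, and we may assume that $y$ has a single weight.

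We first check that $\pi y\in\Lambda_{k-1}$. By \eqref{proj} we have $\pi y=p^ry'$ with $y'$ integral. Since $p^r\in\cE_0\cap n!\,\Z_p$, it suffices to show that the sum in (ii) for $y'$ is divisible by $N/p$. The vector $[x^{p^\nu a_0}]$ contributes $p^\nu a_0^n$ modulo $N$ to the sum for $G$. Its image contributes the same amount modulo $N/p$ to the sum for $G_{k-1}$. The required divisibility thus follows from (ii) for $y$.

By induction and Proposition~\ref{etale}, the class $v$ is now integral in the $K$-theory of $\Q_p[G]=F_k\times\Q_p[G_{k-1}]$. The element $\delta y\in A_{2r}=\pi_{2n-1}(A;\Q_p/\Z_p)$ assembles, up to sign, to the reduction of $v$ in $\tilde K_{2n-1}(\Z_p[G];\Q_p/\Z_p)$. So $\delta y$ vanishes in $\pi_{2r}L_1A$ by \eqref{k1}. The summands $\tilde j_{2r-1}$ and $\tilde Z_{2r}(BG)$ inject there. Hence $\delta y\in\tilde j_{2r}$.

The group $\tilde j_{2r}$ has weight $n$, since it is built from the $H_{2i-1}(BG)$ with $i\equiv n$ modulo $p-1$. So $\delta y=0$ unless $y$ has weight $n$. In that case $Y\equiv0$ modulo $r!$, and Proposition~\ref{key}(c) gives $\delta y=\partial c$ with $c\in\tilde j_{2n-1}$. Multiplication by $\partial$ followed by projection to $\Sigma^{-1}\ell$ is a map $j\to\ell$ that is bijective on $\pi_0$. Its composite to $KU$ is therefore a unit multiple of the unit map, and is injective on $\tilde j_{2n-1}$ by \eqref{orders}. As $\delta y$ has no component in $\tilde Z_{2r}(BG)$, we conclude that $c=0$.
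\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
The description of the odd groups follows from \eqref{les}, Lemma~\ref{odd} and Remark~\ref{Jrem}. Let $\Lambda'=\{y\in\Lambda:Y\in\cE\}$. By Theorem~\ref{image} and Lemma~\ref{odd} there is an exact sequence
$$0\to\Wh_{2n-1}/\Lambda'\to A_{2r}\to\tilde K_{2r}(\Z_p[G])\to\Wh_{2r}\to\tilde j_{2r-2}\to0 .$$
By \eqref{orders} we have $|A_{2r}|=N^r\,|J_n|\,|\tilde j_{2r-2}|$. Since $\prod_{g\in G}[G:\langle g\rangle]=p^e$, Proposition~\ref{euler} gives
$$|\tilde K_{2r}(\Z_p[G])|\sim\frac{p^{re}\,(r!)^{N-1}\,|J_n|}{[\Lambda:\Lambda']}.$$
The map $y\mapsto Y$ sends $\Lambda$ onto the $\Z_p$-valued functions. Among these, $\cE'$ has index $\sim(r!)^{N-N/p}\,nN$. Modulo $\cE'$, the $\Z_p$-valued functions in $\cE$ correspond to the elements of $\Z_p/r!$ killed by $rN$. Hence
$$[\Lambda:\Lambda']\sim\frac{(r!)^{N-N/p}\,nN}{\gcd(r!,rN)},$$
and the formula follows.
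\end{proof}

\section{The Integral Group Ring at a Regular Prime}

The localization sequences at $p$ for $\Z[G]$ and $\Z_p[G]$ have the same fiber term. They combine to an exact sequence
\begin{equation}\label{mv}
\cdots\to K_m(\Z[G])\to K_m(\Z_p[G])\oplus K_m(\Z[\tfrac1p][G])\to K_m(\Q_p[G])\to\cdots.
\end{equation}
We use a superscript $-$ for the summand on which $\sigma_{-1}=(-1)^n$, and $+$ for its complement.

Assume that $p$ is regular. Then each $\Z[\frac1p,\zeta_{p^m}]$ has class number prime to $p$, and its fraction field has a single prime above $p$. Class field theory shows that its second \'etale cohomology group with $\F_p$-coefficients vanishes, and that the first injects into that of $F_m$. By the Quillen--Lichtenbaum theorem and Borel's rank computation \cite[Ch.~VI]{weibel}, we get two facts. First, $K_{2r}(\Z)$ and $K_{2r}(\Z[\frac1p,\zeta_{p^m}])$ vanish. Second, for $m\geq1$ the image of $K_{2n-1}(\Z[\frac1p,\zeta_{p^m}])$ in $K_{2n-1}(F_m)$ is the sum of the torsion and the $+$ part.

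\begin{lem}\label{onto}
The map $K_{2r}(\Z_p[G])\to K_{2r}(\Q_p[G])$ is onto.
\end{lem}

\begin{proof}
We have $SK_1(\Z[\zeta_p][G])=0$, as for any cyclic group and any ring of integers \cite{ados}. The analogue of \eqref{mv} over $\Z[\zeta_p]$ then shows that $K_2(\Z_p[\zeta_p][G])\to K_2(F_1[G])$ is onto. Multiply by the $(r-1)$-st power of the Bott element of $\zeta_p$, and transfer. Corestriction is onto on the second cohomology of local fields. So every element of $K_{2r}(\Q_p[G])/p$ lifts to $K_{2r}(\Z_p[G];\F_p)$. The Bockstein of the lift is a torsion class that dies in $K_{2r-1}(\Q_p[G])$, and it is zero by Lemma~\ref{odd}. Thus the map is onto modulo $p$, and hence onto.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
Let $I_k$ be the index of $\Lambda_k^-$ in the image of $K_{2n-1}(\Q_p[G])^-$. We have $|K_{2r}(F_m)|\sim rp^m$ for $m\geq1$. So the reduced form of \eqref{mv} and Lemma~\ref{onto} give
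\begin{equation}\label{count}
|K_{2r}(\Z[G])|\sim I_k\cdot|\tilde K_{2r}(\Z_p[G])|\Big/\prod_{m=1}^krp^m .
\end{equation}

We compute $I_k$ by induction. The quotient $\cE/\cE'$ lies in the $+$ part, so $\cE^-=\cE'^{-}$. It follows that $\hat Y$ maps $\Lambda_k^-$ onto $\cE^-$. The kernel $\mathcal D$ of this map is the $-$ part of the span of $\cE_0D_1$ and the $D_g$ with $g\neq1$. Hence
$$I_k=I_{k-1}\cdot[\Lambda_{k-1}^-:\pi\mathcal D].$$
By \eqref{proj} we have $\pi D_1=(p^n-1)[1]$ and $\pi D_g=p^n[\bar h]-p^r[\bar g]$, where $h^p=g$. In particular $I_1=I_0=1$.

For $k\geq2$, the rule $g\mapsto\bar h$ is a bijection onto the nontrivial elements of $G_{k-1}$. So, modulo $[1]$, the matrix of $\pi$ is triangular with diagonal entries $p^n$, and its $-$ part has size $(p^{k-1}-1)/2$. In the $-$ part for $G_{k-1}$, conditions (i) and (ii) cut out a sublattice of index $\sim(r!)^{(p^{k-1}-p^{k-2})/2}\,np^{k-1}$. Therefore
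$$I_k\sim\prod_{m=1}^{k-1}\frac{p^{n(p^m-1)/2}}{(r!)^{(p^m-p^{m-1})/2}\,np^m}=\frac{p^{n(e-k)/2}}{(r!)^{(N/p-1)/2}\prod_{m=1}^{k-1}np^m}.$$
Substituting this and Theorem~\ref{local} into \eqref{count} completes the proof.
\end{proof}

\end{document}
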